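\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{thmA}{Theorem A}
\newcommand{\Prob}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\G}{\mathbb G}
\newcommand{\I}{\mathbb I}
\newcommand{\eps}{\varepsilon}

\title[A short proof of the biregular sandwich theorem]{A short proof of the sandwich theorem\\ for random biregular graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Klimo\v{s}ov\'a, Reiher, Ruci\'nski and \v{S}ileikis proved that a random biregular bipartite graph contains an Erd\H{o}s--R\'enyi graph of almost the same density. We give a proof of a stronger theorem in under three pages, quoting only Chernoff's inequality. The proof treats all densities and all part sizes at once. Resampling the neighbourhoods of two vertices replaces asymptotic enumeration, sharp codegree estimates, pseudorandomness and alternating cycles.
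\end{abstract}

\maketitle

\section{Introduction}

Let $K$ be the complete bipartite graph with parts $V_1,V_2$ of sizes $n_1,n_2$. We identify its subgraphs with their edge sets. Let $0<p<1$ be such that $pn_1$ and $pn_2$ are integers, and write
\[
N=n_1n_2,\qquad M=pN,\qquad q=1-p,\qquad \hat n=\min\{n_1,n_2\},\qquad d=\min\{p,q\}\,\hat n .
\]
A subgraph of $K$ is \emph{biregular} if all degrees in $V_1$ equal $pn_2$ and all degrees in $V_2$ equal $pn_1$. Let $R$ be a uniformly random biregular graph. It has $M$ edges, and $d$ is the smallest degree occurring in $R$ or in $K\setminus R$. As usual, $\G(n_1,n_2,m)$ is a uniformly random $m$-edge subgraph of $K$, and $\G(n_1,n_2,p')$ contains each edge of $K$ independently with probability $p'$. A random graph $G$ \emph{embeds in $R$} with probability at least $a$ if some coupling has $\Prob(G\subseteq R)\ge a$.

The following is the main theorem of Klimo\v{s}ov\'a, Reiher, Ruci\'nski and \v{S}ileikis \cite[Theorem~2]{KRRS}. In it, $\I=1$ if $\min\{p,q\}<2(n_1/n_2+n_2/n_1)/\log N$, and $\I=0$ otherwise.

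\begin{thmA}
For every $C>0$ there is $C^*$ with the following property. Suppose that $q\ge 680\,(3(C+4)\log N/\hat n)^{1/4}$ and
\[
1\ge\gamma:=\begin{cases}
C^*\Bigl(p^2\,\I+\sqrt{\frac{\log N}{p\hat n}}\Bigr), & p\le 0.49,\\[1ex]
C^*\Bigl(q^{3/2}\,\I+\bigl(\frac{\log N}{\hat n}\bigr)^{1/4}+\frac1q\sqrt{\frac{\log N}{\hat n}}\,\log\frac{\hat n}{\log N}\Bigr), & p>0.49.
\end{cases}
\]
Then $\G(n_1,n_2,\lceil(1-\gamma)M\rceil)$ embeds in $R$ with probability $1-O(N^{-C})$. If $\gamma\le1/2$, so does $\G(n_1,n_2,(1-2\gamma)p)$.
\end{thmA}

We prove the following stronger statement.

\begin{theorem}\label{thm:main}
Let $C>0$ and suppose that
\[
100\sqrt{\frac{(C+5)\log N}{d}}\le\gamma\le1 .
\]
Then each of $\G(n_1,n_2,\lceil(1-\gamma)M\rceil)$ and $\G(n_1,n_2,(1-\gamma)p)$ embeds in $R$ with probability at least $1-N^{-C}$.
\end{theorem}

\begin{proof}[Deduction of Theorem A]
Take $C^*=100\sqrt{C+5}$. We check that the $\gamma$ of Theorem~A is at least $C^*\sqrt{\log N/d}$. For $p\le0.49$ this is immediate, as $d=p\hat n$. For $p>0.49$ put $\theta=\log N/\hat n$. Then $d\ge q\hat n/2$ and $1\ge q\ge2\theta^{1/4}$, so
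\[
\sqrt{\log N/d}\le\sqrt{2\theta/q}\le\theta^{3/8}\le\theta^{1/4}\le\gamma/C^* .
\]
Now apply Theorem~\ref{thm:main} with $\gamma$ for the first assertion and with $2\gamma$ for the second.
\end{proof}

As in \cite{GIM1,KRRS}, taking complements gives the other half of the sandwich. Under the hypothesis of Theorem~\ref{thm:main}, $R$ embeds in each of $\G(n_1,n_2,\lfloor(p+\gamma q)N\rfloor)$ and $\G(n_1,n_2,p+\gamma q)$ with probability at least $1-N^{-C}$.

\subsection*{Previous work}
Kim and Vu \cite{KV} conjectured that for $r\gg\log n$ the random $r$-regular graph on $n$ vertices can be sandwiched between two binomial random graphs of asymptotically the same density. They proved the lower embedding for $r\ll n^{1/3}/\log^2n$. Dudek, Frieze, Ruci\'nski and \v{S}ileikis \cite{DFRS} extended it to $r=o(n)$, with relative error of order $(r/n+\log n/r)^{1/3}$. Gao, Isaev and McKay obtained both embeddings, first for dense graphs by complex-analytic methods \cite{GIM1}, and then for $\min\{r,n-r\}\gg\log^4n$ \cite{GIM2}.

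Behague, Il'kovi\v{c} and Montgomery \cite{BIM} proved the conjecture in full. Their proof of the lower embedding avoids enumeration. It counts alternating cycles through two given edges up to a factor close to $1$, and for linear degrees this requires pseudorandom properties of the regular graph. Their theorem concerns subgraphs of $K_n$ and a fixed relative error, so it does not contain Theorem~A.

To my knowledge, the only previous proof of Theorem~A is the one in \cite{KRRS}. It compares two edges $e,f$ by switching along alternating $6$-cycles, and it has two long ingredients. One is sharp concentration of codegrees, proved by further switchings when $\I=1$ and by the enumeration formula of Canfield, Greenhill and McKay \cite{CGM} when $\I=0$. The other is a lower bound on the conditional probability that $e\in R$ and $f\notin R$. For $p>0.49$ this uses Thomason's pseudorandomness criterion \cite{Tho} and a theorem on short alternating cycles in two-coloured pseudorandom graphs.

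\subsection*{What is new}
Two observations remove both ingredients.

First, it is enough to compare edges $ux$ and $vx$ that \emph{share a vertex}, and this can be done by resampling the neighbourhoods of $u$ and $v$. The relevant ratio is then a ratio of two hypergeometric variables. Their means are \emph{exactly} equal, because $u$ and $v$ have the same degree. So we need no asymptotics for the mean, only a crude lower bound, which the same resampling supplies.

Second, atypical graphs can be charged as an \emph{additive} error, because the average of the probabilities being compared is at least $1/N$. So we never have to bound the probability of a conditioning event from below.

The result improves as well: the terms containing $\I$ and the separate hypothesis on $q$ disappear. For example, when $p$ is constant, Theorem~A gives $\gamma=o(1)$ only if the part sizes are within a factor $O(\log N)$ of each other, whereas Theorem~\ref{thm:main} needs only $\hat n\gg\log N$. For $p\le1/4$, our $\gamma$ has the optimal order for all part sizes, by the maximum degree obstruction in the concluding remarks of \cite{KRRS}.

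\subsection*{What is borrowed}
Revealing $R$ in a random order and coupling step by step comes from \cite{DFRS}. Letting the error depend on the step comes from \cite{KRRS}, following \cite{KV}. Markov's inequality is applied to a conditional probability as in \cite{KRRS}. Resampling two neighbourhoods is known in the sampling literature as a Curveball trade \cite{Ver,Str}, and Cook \cite{Cook} used a closely related ``shuffling'' to study random regular digraphs.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

Put
\[
\lambda=(C+5)\log N,\qquad \eps=\sqrt{\lambda/d}\,.
\]
The hypothesis reads $100\eps\le\gamma\le1$. Since $N\ge4$, we have $\lambda\ge1$, and so $M\ge\hat n\ge d\ge10^4\lambda\ge10^4$.

We use Chernoff's inequality in the following form \cite[Theorems 2.1, 2.8 and 2.10]{JLR}. If $X$ is hypergeometric, or is a sum of independent Bernoulli variables, then
\begin{equation}\label{eq:chernoff}
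\Prob\bigl(|X-\E X|\ge s\nu\bigr)\le2e^{-s^2\nu/3}\qquad\text{whenever }\nu\ge\E X\text{ and }0\le s\le1 .
\end{equation}

\subsection{Two neighbourhoods differ substantially}
Write $\Gamma(v)$ for the neighbourhood of $v$ in $R$. For distinct $u,v$ in the same part, let $D_{uv}=|\Gamma(u)\setminus\Gamma(v)|$. Since $u$ and $v$ have equal degrees,
\begin{equation}\label{eq:sym}
D_{uv}=D_{vu}.
\end{equation}

\begin{lemma}\label{lem:differ}
For distinct $u,v$ in the same part, $\Prob(D_{uv}<d/8)\le2e^{-\lambda}$.
\end{lemma}

\begin{proof}
By \eqref{eq:sym}, replacing $R$ by $K\setminus R$ does not change $D_{uv}$. So we may assume that $p\le1/2$ and, by symmetry, that $u,v\in V_1$.

Condition on $\Gamma(v)$. As $|\Gamma(v)|\le n_2/2$, we can fix a partition of $V_2$ into \emph{blocks} of the form $\{y\}$ or $\{x,y\}$, where $x\in\Gamma(v)$ and $y\notin\Gamma(v)$. Then $D_{uv}$ is the number of blocks with $uy\in R$.

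Condition also on the number of neighbours of each vertex of $V_1$ in each block. These numbers guarantee the correct degrees in $V_1$, and every remaining constraint concerns a single block. Hence the edge sets at different blocks are independent, and each is uniform subject to its own constraints.

For a block $\{x,y\}$, the set $Z$ of vertices with exactly one neighbour in the block is now known, and it contains $v$. As $x$ and $y$ have equal degrees, $\Gamma(y)\cap Z$ is a uniformly random subset of $Z\setminus\{v\}$ of size $|Z|/2$. Therefore, in every block in which $u$ has a neighbour, $uy\in R$ with probability at least $1/2$. (The probability is $1$ if $u$ is adjacent to the whole block.)

There are at least $pn_2/2\ge d/2$ such blocks. So $D_{uv}$ is a sum of independent Bernoulli variables with mean $\mu\ge d/4$. By \eqref{eq:chernoff} with $\nu=\mu$ and $s=1/2$, it is less than $d/8$ with probability at most $2e^{-d/48}\le2e^{-\lambda}$.
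\end{proof}

\subsection{The next edge is almost uniform}
Order the edges of $R$ uniformly at random, and let $R_t$ consist of the first $t$ of them. Given $R_0,\dots,R_t$, the graph $R$ is uniform among the biregular graphs containing $R_t$, and its remaining edges come in a uniformly random order. Thus $(R_t)_{t=0}^M$ is a Markov chain. From a state $F$ with $t<M$ edges, it adds the edge $e\in K\setminus F$ with probability $\pi_F(e)/(M-t)$, where
\[
\pi_F(e)=\Prob(e\in R\mid R_t=F).
\]
For $0\le t<M$ put
\[
\delta_t=10\eps\sqrt{\frac M{M-t}},\qquad \gamma_t=\min\{1,4\delta_t\}.
\]
Call a state $F$ with $t$ edges \emph{good} if
\[
\frac{\pi_F(e)}{M-t}\ge\frac{1-\gamma_t}{N-t}\qquad\text{for all }e\in K\setminus F .
\]

\begin{lemma}\label{lem:good}
For each $0\le t<M$, the graph $R_t$ is good with probability at least $1-N^4e^{-\lambda}$.
\end{lemma}

\begin{proof}
Write $\delta=\delta_t$ and $\tau=1-t/M$, so that $\delta^2\tau d=100\lambda$. We may assume that $\delta<1/4$, since otherwise every state is good.

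\smallskip
\emph{Step 1: two counts with the same mean.}
For distinct $u,v$ in the same part, let
\[
X_{uv}=\bigl|\{z:\ uz\in R\setminus R_t,\ vz\notin R\}\bigr| .
\]
Given $R$, the set $R\setminus R_t$ is a uniformly random subset of $R$ of size $\tau M$. By \eqref{eq:sym}, both $X_{uv}$ and $X_{vu}$ are then hypergeometric with mean $\mu=\tau D_{uv}$. If $D_{uv}\ge d/8$, then by \eqref{eq:chernoff} each of them differs from $\mu$ by at least $\delta\mu/2$ with probability at most $2e^{-\delta^2\tau d/96}\le2e^{-\lambda}$. If neither does, then each is strictly greater than $1-\delta$ times the other, because $1-\delta/2\ge(1-\delta)(1+\delta/2)$.

Let $\mathcal B$ be the event that $X_{uv}\le(1-\delta)X_{vu}$ for some distinct $u,v$ in the same part. There are at most $(N/\hat n)^2\le N^2/6$ unordered pairs to consider. By the above and Lemma~\ref{lem:differ}, each contributes at most $6e^{-\lambda}$, so $\Prob(\mathcal B)\le N^2e^{-\lambda}$. By Markov's inequality, $\Prob(\mathcal B\mid R_t)\le N^{-2}$ with probability at least $1-N^4e^{-\lambda}$. It therefore suffices to show that every state $F$ with
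\begin{equation}\label{eq:typical}
\Prob(\mathcal B\mid R_t=F)\le N^{-2}
\end{equation}
is good. Fix such an $F$, condition on $R_t=F$, and write $\pi=\pi_F$.

\smallskip
\emph{Step 2: edges sharing a vertex.}
We claim that if $e,f\in K\setminus F$ share a vertex, then
\begin{equation}\label{eq:adjacent}
\pi(e)\ge(1-\delta)\pi(f)-N^{-2}.
\end{equation}
This is trivial if $e=f$, so let $e=ux$ and $f=vx$ with $u\ne v$. Let $Z$ be the set of vertices $z$ such that exactly one of $uz,vz$ is in $R$ and neither is in $F$. Then $u$ has $X_{uv}$ neighbours in $Z$, and $v$ is adjacent to the other $X_{vu}$ vertices of $Z$.

Condition further on $Z$ and on all of $R$ except the edges between $\{u,v\}$ and $Z$. The degrees of $u$ and $v$ now determine $X_{uv}$ and $X_{vu}$. Joining any $X_{uv}$ vertices of $Z$ to $u$, and the others to $v$, gives a biregular graph consistent with the conditioning. So $\Gamma(u)\cap Z$ is a uniformly random $X_{uv}$-subset of $Z$.

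If $x\in Z$, the conditional probabilities of $e\in R$ and of $f\in R$ are therefore $X_{uv}/|Z|$ and $X_{vu}/|Z|$. If $x\notin Z$, they are equal, because $R$ contains both edges or neither. In either case the first is at least $1-\delta$ times the second, unless $X_{uv}\le(1-\delta)X_{vu}$. By \eqref{eq:typical}, this exception has probability at most $N^{-2}$. Averaging over the further conditioning proves \eqref{eq:adjacent}.

\smallskip
\emph{Step 3: arbitrary edges.}
By \eqref{eq:typical}, some outcome with $R_t=F$ lies outside $\mathcal B$. In that outcome every $X_{uv}$ is positive. Hence any two vertices of $V_1$ have a common neighbour in $K\setminus F$.

It follows that any two edges $e=ux$ and $f=vy$ of $K\setminus F$, where $u,v\in V_1$, are linked by a sequence $ux,\,uz,\,vz,\,vy$ of edges of $K\setminus F$. (If $u=v$, take $z=x$.) Three applications of \eqref{eq:adjacent} give
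\begin{equation}\label{eq:any}
\pi(e)\ge(1-3\delta)\pi(f)-3N^{-2}.
\end{equation}
The average of $\pi$ over $K\setminus F$ is $\bar\pi=(M-t)/(N-t)\ge1/N$. Also $\delta\ge10/\sqrt d\ge3/N$, so $3N^{-2}\le\delta\bar\pi$. Choosing $f$ with $\pi(f)\ge\bar\pi$, we get $\pi(e)\ge(1-4\delta)\bar\pi$ for all $e\in K\setminus F$. Thus $F$ is good.
\end{proof}

\subsection{The coupling}\label{sec:coupling}
Define a second Markov chain $(G_t)_{t=0}^M$, starting from $G_0=\emptyset$. With probability $\gamma_t$ let $G_{t+1}=G_t$, and otherwise add a uniformly random edge of $K\setminus G_t$. By symmetry, $G_M$ is a uniformly random subset of $K$ given its size.

We run the two chains together. If $R_t$ is not good, they take their next steps independently. Suppose that $R_t$ is good. For $e\in K\setminus R_t$, let $a(e)$ and $b(e)$ be the probabilities of adding $e$ to $R_t$ and to $G_t$, respectively. Since $|G_t|\le t$,
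\[
b(e)\le\frac{1-\gamma_t}{N-t}\le a(e).
\]
Let $G_t$ move first. If it receives an edge outside $R_t$, add the same edge to $R_t$. The remaining case has probability $\sum_{e\in K\setminus R_t}(a(e)-b(e))$. In that case, add to $R_t$ an edge $e\in K\setminus R_t$ chosen with probability proportional to $a(e)-b(e)$.

Given the joint past, each chain has its correct transition probabilities. Moreover, a step from a good $R_t$ preserves the inclusion $G_t\subseteq R_t$. By Lemma~\ref{lem:good},
\begin{equation}\label{eq:contain}
\Prob(G_M\not\subseteq R)\le MN^4e^{-\lambda}.
\end{equation}

It remains to adjust the number of edges. The size $|G_M|$ is a sum of independent Bernoulli variables, and
\[
M-\E|G_M|=\sum_{t=0}^{M-1}\gamma_t\le40\eps\sum_{j=1}^M\sqrt{M/j}\le80\eps M .
\]
Let $Y$ be either the constant $\lceil(1-\gamma)M\rceil$ or an independent $\mathrm{Bin}(N,(1-\gamma)p)$ variable, according to which graph we wish to embed. Note that $\eps M\ge\eps^2M\ge\lambda\ge1$. By \eqref{eq:chernoff} with $\nu=M$ and $s=2\eps$, with probability at least $1-4e^{-\lambda}$ we have
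\[
Y\le(1-\gamma+2\eps)M\le(1-82\eps)M\le|G_M| .
\]
Let $G$ be a uniformly random $Y$-subset of $G_M$ if $Y\le|G_M|$, and of $K$ otherwise. Given $Y$, the graph $G$ is a uniformly random $Y$-subset of $K$, so it has the required distribution. By \eqref{eq:contain} and $M\le N-1$,
\[
\Prob(G\not\subseteq R)\le(MN^4+4)e^{-\lambda}\le N^5e^{-\lambda}=N^{-C}.
\]
This proves Theorem~\ref{thm:main}, and with it Theorem~A. \qed

\section{Two supplements}

Neither result of this section is needed for Theorem~A.

\subsection{A smaller error at high density}
Comparing non-edges as well as edges gives a better bound when $q$ is small.

\begin{proposition}\label{prop:dense}
Let $C>0$ and $\eta=\sqrt{(C+5)\log N/\hat n}$. If $40\eta\le q\le1/2$, then the conclusion of Theorem~\ref{thm:main} holds whenever $800\eta\le\gamma\le1$.
\end{proposition}

\begin{proof}
Here $\eta=\eps\sqrt q$ and $\eps^2\le\eta/40<10^{-4}$, so Lemmas~\ref{lem:differ} and~\ref{lem:good} apply. We improve $\gamma_t$ for those $t$ with $\tau>q$. For these, $\delta<10\eta/q\le1/4$.

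Let $F$ satisfy \eqref{eq:typical}, and put $\rho=1-\pi$. In Step~2, if $x\in Z$, the events $f\notin R$ and $e\notin R$ have conditional probabilities $X_{uv}/|Z|$ and $X_{vu}/|Z|$. If $x\notin Z$, their conditional probabilities are equal. So \eqref{eq:adjacent} and \eqref{eq:any} also hold for $\rho$.

The average of $\rho$ is $\bar\rho=qN/(N-t)=\bar\pi q/(\tau p)$, and it is at least $1/N$. Comparing $e$ with an edge $f$ such that $\rho(f)\le\bar\rho$ gives $(1-3\delta)\rho(e)\le(1+\delta)\bar\rho$. Hence $\rho(e)\le(1+16\delta)\bar\rho$, and
\[
\pi(e)\ge\bar\pi-16\delta\bar\rho\ge(1-32\delta q/\tau)\,\bar\pi .
\]
Thus for $\tau>q$, Lemma~\ref{lem:good} holds with $\gamma_t=\min\{1,320\eps q\tau^{-3/2}\}$. Keep the old $\gamma_t$ for $\tau\le q$. As $qM=(pn_1)(qn_2)$ is an integer,
\[
\sum_{t=0}^{M-1}\gamma_t\le40\eps\sum_{1\le j\le qM}(M/j)^{1/2}+320\eps q\sum_{j>qM}(M/j)^{3/2}\le(80+640)\,\eta M .
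\]
Now finish as in Section~\ref{sec:coupling}, using $s=2\eta$ and $\eta^2M\ge\lambda$.
\end{proof}

Suppose that $p\gg\sqrt{\log N/\hat n}$ and $q\gg\log N/\hat n$. Then $R$ can be sandwiched between two binomial graphs of density $(1+o(1))p$. Theorem~\ref{thm:main} gives the lower embedding. For the upper one, apply Proposition~\ref{prop:dense} to $K\setminus R$ if $p\le1/2$, and Theorem~\ref{thm:main} to $K\setminus R$ otherwise. For $n_1=n_2=n$, the upper embedding thus holds for degrees $\gg\sqrt{n\log n}$, where \cite{KRRS} required degrees $\gg(n\log n)^{3/4}$.

\subsection{Non-bipartite graphs}
The same argument gives the lower half of the Kim--Vu conjecture whenever $\min\{r,n-r\}\gg\log n$. It does not give the upper half for small degrees, which is the main achievement of \cite{BIM}.

\begin{proposition}
Let $R$ be a uniformly random $r$-regular subgraph of $K=K_n$, where $rn$ is even. Put $N=\binom n2$, $p=r/(n-1)$, $M=pN$ and $d=\min\{r,n-1-r\}-1$, and assume $d\ge1$. Then Theorem~\ref{thm:main} holds for the uniform and binomial random subgraphs of $K_n$.
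\end{proposition}

\begin{proof}
Let $u,v$ range over all $N\le N^2/6$ pairs of distinct vertices. In the definitions of $D_{uv}$, of $X_{uv}$ and of the set $Z$ in Step~2, count only vertices other than $u$ and $v$. Then \eqref{eq:sym}, the proof of Lemma~\ref{lem:good} and the coupling are unchanged. Only Lemma~\ref{lem:differ} needs attention.

By complementation, assume $r\le(n-1)/2$. Condition on $\Gamma(v)$. Set aside $u$ and $v$ and, if $uv\notin R$, also one neighbour of $v$. Among the remaining vertices, $v$ has $r-1$ neighbours and at least $r-1$ non-neighbours. So these vertices can be partitioned into blocks as before. They include at least $r-1=d$ neighbours of $u$, so $u$ has a neighbour in at least $d/2$ blocks.

The blocks are no longer independent, so we resample them in turn. For a block $\{x,y\}$, let $Z$ be the set of vertices outside it that currently have exactly one neighbour in it. Delete the edges between $Z$ and the block. Then join a uniformly random $(|Z|/2)$-subset of $Z\setminus\{v\}$ to $y$, and the rest of $Z$ to $x$.

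This operation preserves the conditional distribution of $R$ given $\Gamma(v)$, and it does not change the edges between $u$ and any other block. If $u$ has a neighbour in the block, it produces the edge $uy$ with probability at least $1/2$, whatever happened earlier. So $D_{uv}$ stochastically dominates $\mathrm{Bin}(\lceil d/2\rceil,1/2)$, and Lemma~\ref{lem:differ} follows from \eqref{eq:chernoff} as before.
\end{proof}

\end{document}
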